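\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bfm}{\mathbf{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Generalized entanglement wedges from observer rules, with and without horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The observer rules of Abdalla-Antonini-Iliesiu-Levine (AAIL) were recently shown to reproduce the Bousso-Penington (BP) entropy of one pointlike observer lying between two horizons in JT gravity. We compute the entropy that these rules assign to any collection of pointlike or extended observers, in open or closed JT universes with any number of heavy, non-intersecting particles. The result is the BP minimization with the dilaton $\Phi$ replaced by $\sqrt{\Phi^2-(\nabla\Phi)^2}$. It equals the BP entropy if and only if a minimizing wedge can be chosen to end on horizons, and is otherwise smaller at leading order. Nevertheless, the AAIL rules and the hollowing rules of Kaya-Rath-Ritchie give the same R\'enyi entropies for every $n\geq2$, and this threshold is sharp. The same replacement determines the dimension of the Hilbert space relative to an extended observer. In the simplest state with a mismatch, no rule that preserves the boundary Hilbert spaces and energies can reach the BP value.
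}

\begin{document}
\maketitle

\section{Introduction}

Replica wormholes allow the gravitational path integral to compute fine-grained entropies \cite{PSSY,AHMST}. In a closed universe, the same wormholes leave a Hilbert space with a single state \cite{PSSY,UWZ}, which has no room for the experience of anyone living inside. Nor do they tell us what entropy to assign to a region that is itself gravitating. These difficulties have prompted several changes to the rules of the path integral \cite{HUZ,AAIL,KRR}, two of which concern us here:
\begin{itemize}
\item Abdalla-Antonini-Iliesiu-Levine (AAIL) \cite{AAIL} prescribe which bra and ket are joined by an observer's worldline, and sum over the contractions of all other matter.
\item Kaya-Rath-Ritchie (KRR) \cite{KRR} prescribe how replicas are glued along a spatial region $a$, and sum over gluings elsewhere.
\end{itemize}
The second rule yields the generalized entanglement wedge of Bousso and Penington (BP) \cite{BP1,BP2}. On a time-symmetric slice in JT gravity, the BP entropy is a minimum over regions $E$ that contain $a$ and avoid the asymptotic boundaries,
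\begin{equation}\label{eq:BP}
S_\text{BP}(a)=\min_{E\supseteq a}\Big[\sum_{x\in\partial E}\big(S_0+2\pi\Phi(x)\big)+S_\text{bulk}(E)\Big] .
\end{equation}

Bozanic, Higginbotham and Waddell (BHW) \cite{BHW} recently connected the two rules. Their starting point was that the tensor network version of the AAIL rule, due to the Colorado (CO) group \cite{CO}, coincides with that of KRR. They used the KRR rule to define extended observers and to estimate the associated Hilbert space dimension. They also recovered (\ref{eq:BP}) from the annealed AAIL entropy of a single particle, under the assumption that the particle is heavy enough to lie between two horizons. On this evidence they suggested that the AAIL rule may be a special case of the KRR rule.

In this work we settle the relation between the two rules for arbitrary chains of heavy, non-intersecting particles in JT gravity. The universe may be open or closed, the particles may carry bulk entropy, and any of them may be observers. We find that the AAIL entropy of the observers occupying $a$ is
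\begin{equation}\label{eq:main}
S_\text{AAIL}(a)=\min_{E\supseteq a}\Big[\sum_{x\in\partial E}\Big(S_0+2\pi\sqrt{\Phi^2-(\nabla\Phi)^2}\,\Big)+S_\text{bulk}(E)\Big]+\mathcal{O}\big(\sqrt{C\ln C}\big) ,
\end{equation}
where the Schwarzian coupling $C$ plays the role of $1/G_N$. This holds with high probability for each member of the dual matrix ensemble. Its derivation assumes neither replica symmetry nor a continuation in the replica number.

Equation (\ref{eq:main}) gives the BP proposal precisely when a minimizing wedge can be chosen to end on horizons. This extends the BHW derivation to many observers, extended observers, closed universes and competing wedges. In every other case the AAIL entropy is smaller at leading order, and the wedge itself can differ. The discrepancy cannot be seen at any integer replica number, because the two rules have the same R\'enyi entropies for all $n\geq2$.

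The paper is organized as follows. Section \ref{sec:model} writes the AAIL path integral as a hollowed tensor network and describes the dual geometry. Section \ref{sec:entropy} derives (\ref{eq:main}) and its R\'enyi counterpart, using a moment bound proved in appendix \ref{app:moments}. Section \ref{sec:dim} finds the Hilbert space dimension relative to an extended observer. Section \ref{sec:BP} makes the comparison with KRR and BP, and traces the mismatch to energy conservation. Section \ref{sec:conc} collects some remarks.

\subsection{Relation to other work}

The geometry of a heavy insertion, including the critical mass below which one horizon is absent, is due to Goel, Lam, Turiaci and Verlinde \cite{GLTV}. Chandra and Hartman \cite{CH} turned chains of operators into random tensor networks, and observed that the bond dimensions match the area only at minimal surfaces. That observation, made without reference to observers, underlies the mismatch found here. The square root in (\ref{eq:main}) is the two-dimensional analogue of the outer entropy of a spherical normal surface \cite{EW,NR,BNR}.

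Our replica calculation builds on the methods of \cite{Hayden}. The sum over energies in section \ref{sec:sum} establishes, for our model, a diagonal approximation of the type proposed in \cite{DKR} and justified for boundary subregions in \cite{PR}.

Balasubramanian and Cummings obtained the BP minimization from edge modes \cite{BC1}. They recently found a minimization of the same type in topological tensor networks for three-dimensional gravity, with an area operator that they argue measures extremal curves \cite{BC2}. Other recent proposals assign states to gravitating regions by fixing geometric data \cite{BKLS1,BKLS2,Wei}. Those prescriptions are distinct from the AAIL rule, and we do not test them here.

\section{AAIL = CO in JT gravity}\label{sec:model}

\subsection{Chains of heavy particles}

We set $8\pi G_N=1$ and write energies as $k^2/2C$. Consider $N$ distinct species of particle, where species $j$ has mass $\Delta_j$ and $K_j$ flavors. An open universe is prepared by
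\begin{equation}\label{eq:state}
e^{-\beta_0H/2}\,O_1^{f_1}\,e^{-\beta_1H/2}\cdots O_N^{f_N}\,e^{-\beta_NH/2} ,
\end{equation}
viewed as a vector in $\hs_L\otimes\hs_R$. For a closed universe we take $N\geq2$, drop the first factor, and take the trace. The flavors $f_j$ are maximally entangled with an external reference. The particles divide space into empty \emph{regions} labeled by $i$. Particle $j$ separates regions $j-1$ and $j$, and in the closed case regions $0$ and $N$ are identified. We take $C\to\infty$ with $N$, $\beta_i>0$ and $\Delta_j/C>0$ fixed.

As in \cite{AAIL,BHW}, we omit geometries with intersecting worldlines, and we ignore matter loops. Cutting a geometry along its worldlines then leaves a collection of faces. A disk face with total asymptotic length $\beta$ contributes $e^{S_0}\int dk\,\rho_0(k)e^{-\beta k^2/2C}$, and a worldline between two faces contributes $e^{-S_0}\gamma_\Delta(k,k')$, where \cite{MTV}
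\begin{equation}
\rho_0(k)=\frac{k\sinh 2\pi k}{2\pi^2} ,\qquad \gamma_\Delta(k,k')\propto\prod_{\pm,\pm}\Gamma(\Delta\pm ik\pm ik') .
\end{equation}
These are the Wick rules for independent, centered Gaussian matrix elements between energy levels $\mu$ and $\nu$ (see e.g.\ \cite{JKMS}),
\begin{equation}\label{eq:variance}
\overline{\big|(O_j^f)_{\mu\nu}\big|^2}=v_j(\mu,\nu)\equiv e^{-S_0}\gamma_{\Delta_j}\big(k(\mu),k(\nu)\big) .
\end{equation}
Worldlines are oriented, so these matrices obey no symmetry condition. The entries may be complex, or real if one wishes to include the ket-ket contractions allowed by gauging CRT \cite{HN}. Our results hold in both cases.

Faces of higher topology describe fluctuations of the spectrum of $H$ \cite{SSS}. We hold the spectrum fixed and cut it off at an integer $k=\Lambda C$, with $\Lambda>4\pi/\min_i\beta_i$ of order one. We assume only that the number $D_m$ of levels in each window $m\leq k<m+1$ is within a factor of two of $e^{S_0}\int_m^{m+1}\rho_0\,dk$, with $S_0\geq0$. In particular,
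\begin{equation}\label{eq:Dm}
\ln D_m=S_0+2\pi m+\mathcal{O}(\ln C) .
\end{equation}
This ensemble is what we mean by the path integral below.

\subsection{Introducing observers}

Choose a non-empty set $A$ of observers whose entropy we want, and a disjoint, possibly empty, set $B$ of observers who are traced out. A run of consecutive particles represents an extended observer. Following \cite{BHW}, the AAIL rule for $\tr\rho_A^n$ joins the worldlines in $A$ cyclically between replicas. It joins those in $B$ within each replica, and leaves the others free.

To implement the rule, give each observer a Hilbert space $\hs_j$ with orthonormal basis $|\mu,\nu,f\rangle_j$ and substitute
\begin{equation}\label{eq:hollow}
(O_j^f)_{\mu\nu}\;\to\;\sqrt{v_j(\mu,\nu)}\;|\mu,\nu,f\rangle_j ,\qquad j\in A\cup B .
\end{equation}
Contracting $\hs_j$ between a ket and a bra produces the Wick contraction (\ref{eq:variance}) between those two copies and no others, which is the AAIL rule. The substitution also removes a tensor and leaves its legs open, which is the CO rule. This equivalence is a form of the averaging over the observer's operator discussed in \cite{AAIL,BHW}.

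Let $M$ be the coefficient matrix of the resulting vector, with rows labeled by $\hs_A=\otimes_{j\in A}\hs_j$ and columns by everything else. Then
\begin{equation}
\rho_A=\frac{MM^\dagger}{\tr MM^\dagger} .
\end{equation}
For an open universe with $N=1$, the moments $\tr(MM^\dagger)^n$ are the pinwheel amplitudes used by BHW.

We call a set $w$ of particles a \emph{wedge} if it contains $A$ and is disjoint from $B$. Its boundary $\partial w$ consists of the regions with exactly one end in $w$, where asymptotic boundaries count as lying outside $w$. Given a value $k_i$ in each region, define
\begin{equation}\label{eq:Sw}
\cS_w(\bk)=\sum_{i\in\partial w}(S_0+2\pi k_i)+\sum_{j\in w}\ln K_j ,\qquad \cS(\bk)=\min_w\cS_w(\bk) .
\end{equation}

\subsection{The dual geometry}\label{sec:geometry}

Let $G_j(x)=2\int_0^x\arctan(y/\Delta_j)\,dy$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
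\ln\gamma_{\Delta_j}(k,k')=-G_j(k+k')-G_j(k-k')+\text{const}+\mathcal{O}(1) ,
\end{equation}
uniformly below the cutoff. The energies $\bk$ therefore contribute to the norm of the state with weight $e^{-I(\bk)}$, up to powers of $C$, where
\begin{equation}\label{eq:action}
I(\bk)=\sum_i\Big(\frac{\beta_ik_i^2}{2C}-2\pi k_i\Big)+\sum_j\Big[G_j(k_{j-1}+k_j)+G_j(k_{j-1}-k_j)\Big]+\text{const} .
\end{equation}
We choose the constant so that $\min I=0$. Each $G_j$ is convex, so the Hessian of $I$ is at least $\mathrm{diag}(\beta_i/C)$. Thus $I$ has a unique minimum $\bk^*$ for all masses.

For a particle $j$ adjacent to region $i$, let $i'$ denote the region on its other side. Differentiating (\ref{eq:action}) gives
\begin{equation}\label{eq:grad}
\frac{\partial I}{\partial k_i}=\frac{\beta_ik_i}{C}+\sum_j\theta_{ij}-2\pi ,\qquad
\theta_{ij}=2\arctan\frac{k_i+k_{i'}}{\Delta_j}+2\arctan\frac{k_i-k_{i'}}{\Delta_j} ,
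\end{equation}
where the sum runs over adjacent particles. The angle $\theta_{ij}$ vanishes at $k_i=0$ and otherwise lies in $(0,2\pi)$. The derivative is therefore negative at $k_i=0$ and positive at the cutoff, and $\bk^*$ is an interior point.

The time-symmetric slice is built as in \cite{GLTV}. Define signed distances $d_{ij}$ by
\begin{equation}\label{eq:dij}
\sinh d_{ij}=\cot\frac{\theta_{ij}}{2}=\frac{\Delta_j^2+k_{i'}^2-k_i^2}{2\Delta_jk_i} .
\end{equation}
In region $i$ the dilaton is $\Phi=k_i\cosh x$. The proper coordinate $x$ runs from $-d_{ij}$ at the particle on the left to $d_{ij'}$ at the particle on the right, or to infinity at an asymptotic boundary. One checks from (\ref{eq:dij}) that
\begin{equation}
k_i\cosh d_{ij}=k_{i'}\cosh d_{i'j} ,\qquad k_i\sinh d_{ij}+k_{i'}\sinh d_{i'j}=\Delta_j ,
\end{equation}
which are the junction conditions. Throughout region $i$ we have
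\begin{equation}\label{eq:casimir}
\Phi^2-(\nabla\Phi)^2=k_i^2 .
\end{equation}

Region $i$ has positive length exactly when $\sum_j\theta_{ij}<2\pi$. We call $\bk$ \emph{geometric} if this holds in every region and all $k_i>0$. By (\ref{eq:grad}), $\bk^*$ is geometric, and every geometric $\bk$ is the saddle for some positive $\beta_i$.

The horizon of region $i$ is the point $x=0$. It lies on the slice if and only if every adjacent particle obeys
\begin{equation}\label{eq:present}
\theta_{ij}\leq\pi\quad\Longleftrightarrow\quad k_i^2\leq k_{i'}^2+\Delta_j^2 .
\end{equation}
Otherwise we say that the horizon is \emph{missing}. The smallest value of the dilaton in the region is
\begin{equation}\label{eq:khat}
\hat k_i=\begin{cases}k_i & \text{if the horizon is present,}\\ k_i\cosh d_{ij}>k_i & \text{if } d_{ij}<0\text{ for an adjacent particle } j .\end{cases}
\end{equation}

We write $\hat\cS_w$ and $\hat\cS$ for the quantities in (\ref{eq:Sw}) with $\hat k_i$ in place of $k_i$. Every endpoint in (\ref{eq:BP}) has positive cost. An optimal $E$ containing the particles $w$ therefore has one endpoint in each region of $\partial w$, at the minimum of $\Phi$, and no others. Hence
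\begin{equation}\label{eq:BPhat}
S_\text{BP}=\hat\cS(\bk^*) .
\end{equation}
When $B$ is non-empty, this is the restricted version of the proposal \cite{KRR}, in which $E$ must avoid the other observers. The same reasoning shows that it makes no difference whether $a$ includes the space between consecutive members of $A$. By (\ref{eq:casimir}), the minimum in (\ref{eq:main}) is $\cS(\bk^*)$.

\section{The entropy of a collection of observers}\label{sec:entropy}

We will show that for any $n\geq1/2$ and $\alpha>0$, with probability at least $1-C^{-\alpha}$ over the matrices,
\begin{equation}\label{eq:renyi}
\ln\tr\rho_A^n=\max_{0\leq k_i\leq\Lambda C}\big[-nI(\bk)+(1-n)\,\cS(\bk)\big]+\mathcal{O}(\ln C) .
\end{equation}
The implied constant may depend on $\alpha$ and on the parameters held fixed. It is uniform for $n$ in a bounded interval, and independent of $S_0$ and the $K_j$.

\subsection{Fixed energy sectors}

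Choose a window $m_i\leq k<m_i+1$ in each region, and let $M_\bfm$ be the part of $M$ with all levels restricted to these windows. Then $M=\sum_\bfm M_\bfm$, with at most $\mathcal{N}=(\Lambda C)^{N+1}$ terms. Define
\begin{equation}
X_\bfm=M_\bfm M_\bfm^\dagger ,\qquad W_\bfm=\overline{\tr X_\bfm} ,\qquad Q_\bfm=\min_w\prod_{i\in\partial w}D_{m_i}\prod_{j\in w}K_j .
\end{equation}
Since $|G_j'|\leq\pi$ and $k/C\leq\Lambda$, the variances and Boltzmann factors change by bounded factors within a sector. Equations (\ref{eq:Dm}) and (\ref{eq:stirling}) then give
\begin{equation}\label{eq:WQ}
\ln W_\bfm=-I(\bfm)+\text{const}+\mathcal{O}(\ln C) ,\qquad \ln Q_\bfm=\cS(\bfm)+\mathcal{O}(\ln C) .
\end{equation}

We need two properties of a sector, whose label we now suppress:
\begin{equation}\label{eq:twofacts}
\rank X\leq Q ,\qquad \overline{\tr X^q}\leq c_q\,W^qQ^{1-q}\quad(q=1,2,\dots) .
\end{equation}
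The first holds because, for each wedge $w$, the matrix $M_\bfm$ factors through the level indices in $\partial w$ and the flavor indices in $w$. The second is proved in appendix \ref{app:moments}.

These properties determine all real moments. For an integer $q\geq n$, H\"older's inequality gives $\tr X^n\leq Q^{1-n/q}(\tr X^q)^{n/q}$. Averaging and using Jensen's inequality bounds $\overline{\tr X^n}$ above by a constant times $W^nQ^{1-n}$. For the lower bound we use
\begin{equation}
\tr X^n\geq Q^{1-n}(\tr X)^n\quad(n\geq1) ,\qquad
W^{2-n}\leq\overline{\tr X^n}\,\Big(\overline{\tr X^2}\Big)^{1-n}\quad(n\leq1) ,
\end{equation}
both of which are again H\"older's inequality. We average the first, and insert (\ref{eq:twofacts}) into the second. Altogether,
\begin{equation}\label{eq:sector}
c^{-1}\,W^nQ^{1-n}\leq\overline{\tr X^n}\leq c\,W^nQ^{1-n}
\end{equation}
for a constant $c$ independent of $C$ and of the sector.

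\subsection{Summing over sectors}\label{sec:sum}

Different sectors can interfere, so we must show that they neither cancel nor add up to something much larger. Write $T_n=\tr(MM^\dagger)^n=\|M\|_{2n}^{2n}$, where $\|\cdot\|_{2n}$ is the Schatten norm. This is a norm for $n\geq1/2$, and the triangle inequality gives
\begin{equation}\label{eq:upper}
\overline{T_n}\leq\mathcal{N}^{2n}\max_\bfm\overline{\tr X_\bfm^n} .
\end{equation}

For the reverse bound, fix $\bfm$. For each particle $j$ that is not an observer, average $M$ over all entries of the matrices $O_j^f$ outside the block $(m_{j-1},m_j)$. Because $M$ is linear in the matrices of each particle, this sets those entries to zero. Next, project each observer's Hilbert space onto the same windows. Every region touches a particle, so the result is exactly $M_\bfm$. The function $\|\cdot\|_{2n}^{2n}$ is convex and does not increase under projections, and Jensen's inequality gives
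\begin{equation}\label{eq:lower}
\overline{T_n}\geq\max_\bfm\overline{\tr X_\bfm^n} .
\end{equation}

To pass from the average to an individual draw, we use the Carbery-Wright inequality \cite[Theorem 8]{CW}. If $P$ is a polynomial of degree at most $N$ in Gaussian variables, with values in a normed space, then for $p\geq1$
\begin{equation}
\Pr\Big[\,\|P\|\leq t\,\big(\overline{\|P\|^p}\big)^{1/p}\Big]\leq c_0\,pN\,t^{1/N} ,
\end{equation}
with $c_0$ an absolute constant. We take $P=M$, $p=2n$, and $t$ a sufficiently negative power of $C$. Markov's inequality controls the other tail. It follows that $\ln T_n=\ln\overline{T_n}+\mathcal{O}(\ln C)$, except with probability smaller than any chosen power of $1/C$.

Now combine (\ref{eq:WQ}), (\ref{eq:sector}), (\ref{eq:upper}) and (\ref{eq:lower}) in $\tr\rho_A^n=T_n/T_1^n$. The constant in (\ref{eq:WQ}) cancels. The functions $I$ and $\cS$ have bounded slopes, so replacing the integers $\bfm$ by real $\bk$ costs only $\mathcal{O}(1)$. This proves (\ref{eq:renyi}).

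\subsection{The von Neumann entropy}

The R\'enyi entropy $S_n=(1-n)^{-1}\ln\tr\rho_A^n$ is non-increasing in $n$, so $S_{1+\epsilon}\leq S(\rho_A)\leq S_{1-\epsilon}$. We also have
\begin{equation}
I(\bk)\geq\frac{\min_i\beta_i}{2C}\,|\bk-\bk^*|^2 ,\qquad |\cS(\bk)-\cS(\bk^*)|\leq2\pi\sqrt{N+1}\,|\bk-\bk^*| .
\end{equation}
For $n=1\pm\epsilon$, the maximum in (\ref{eq:renyi}) is therefore $(1-n)\cS(\bk^*)+\mathcal{O}(\epsilon^2C)$. This gives $S_{1\pm\epsilon}=\cS(\bk^*)+\mathcal{O}(\epsilon C+\epsilon^{-1}\ln C)$. Choosing $\epsilon^2=(\ln C)/C$, we obtain
\begin{equation}\label{eq:vN}
S(\rho_A)=\cS(\bk^*)+\mathcal{O}\big(\sqrt{C\ln C}\big) ,
\end{equation}
which is (\ref{eq:main}). The argument remains valid when several wedges are tied.

As a check, take a closed universe with one flavorless observer and one other particle. Then $S(\rho_A)\approx\min\{\ln K_2,\,2S_0+2\pi(k_1^*+k_2^*)\}$. The entropy vanishes for a pure bulk state, and a non-trivial wedge appears when the matter entropy is large. This is the AAIL counterpart of the transition that BHW found with a probe, with the backreaction now included.

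\section{The Hilbert space relative to an extended observer}\label{sec:dim}

Consider a closed universe with $B$ empty, and restrict region $i$ to any set of $D_i$ levels. The columns of $M$ are now labeled by flavors alone, so $M$ is the encoding map from the bulk flavor space into $\hs_A$. Its rank is the dimension of the encoded Hilbert space.

This rank takes its generic value $r$ with probability one. It does not depend on the positive weights, which either rescale generic matrix elements or act invertibly on $\hs_A$. We may therefore set all weights to one and use (\ref{eq:flat}) with $q=2$, which gives $\overline{\tr X^2}\leq3^NW^2/Q$. Since $\tr X\leq(r\tr X^2)^{1/2}$, averaging yields $W^2\leq r\,\overline{\tr X^2}$. Thus, almost surely,
\begin{equation}
3^{-N}Q\leq\rank M\leq Q ,\qquad Q=\min_w\prod_{i\in\partial w}D_i\prod_{j\in w}K_j .
\end{equation}

The dimension obtained by allowing every possible environment can be found exactly. Let the observer consist of particles $1,\dots,s$, with $d_\text{ob}=K_1\cdots K_s$ flavor states, so that its edges face regions $0$ and $s$. Every encoded state has the form
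\begin{equation}
\sum_{\mu,\nu}Y_{\nu\mu}\,|\chi^f_{\mu\nu}\rangle .
\end{equation}
Here $Y$ is the product of all operators outside the observer, and $|\chi_{\mu\nu}^f\rangle$ is the product of the hollowed tensors (\ref{eq:hollow}) and the Boltzmann factors between them. These vectors are non-zero and mutually orthogonal, so the states span at most $d_\text{ob}D_0D_s$ dimensions. A single environment particle with at least $D_0D_s$ flavors attains this value, since that many generic matrices span all matrices $Y$.

Fixing the observer's geometry, including the dilaton and its slope $\Phi'$ at each edge, fixes $k_0$ and $k_s$ through (\ref{eq:casimir}). Using unit windows at these values, we find
\begin{equation}\label{eq:dim}
\ln\dim\hs_\text{CU}=\ln d_\text{ob}+\sum_\text{edges}\Big(S_0+2\pi\sqrt{\Phi^2-\Phi'^2}\Big)+\mathcal{O}(\ln C) .
\end{equation}

The dependence on $S_0$ agrees with \cite{AAIL,BHW}. The dilaton term, however, is smaller than the area unless $\Phi'=0$. In the example of BHW, the dilaton is $k\cosh x$ and the edges sit at $x=\pm x_a$. Their KRR estimate has exponent $2S_0+4\pi k\cosh x_a$, whereas (\ref{eq:dim}) gives $2S_0+4\pi k$. The area law is recovered if we instead admit all levels with $k\leq\Phi$ at each edge. That count is dominated by $k\approx\Phi$, where the edges are horizons.

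\section{Generalized entanglement wedges from observer rules}\label{sec:BP}

In this section we hold $S_0/C$ and $(\ln K_j)/C$ fixed, possibly at zero, and compare terms of order $C$.

\subsection{Agreement for $n\geq2$}

KRR compute $\tr\rho^n$ by summing $|\psi(h)|^{2n}e^{(1-n)S_\text{gen}}$ over fixed geometries $h$, where $S_\text{gen}$ is the BP entropy in $h$. Their R\'enyi entropies depend on how the region is dressed. We dress it to the observers' worldlines and use the fixed dilaton geometries of section \ref{sec:geometry}, for which $|\psi|^2\approx e^{-I}$. Their formula then reads
\begin{equation}\label{eq:KRR}
\ln\tr\rho^n\big|_\text{KRR}=\sup_{\bk\text{ geometric}}\big[-nI(\bk)+(1-n)\,\hat\cS(\bk)\big] .
\end{equation}
Since $\hat\cS\geq\cS$, this is at most (\ref{eq:renyi}) for $n>1$.

For $n>1$, the right side of (\ref{eq:renyi}) is the joint maximum of $-nI+(1-n)\cS_w$ over $w$ and $\bk$. For each $w$ this function is strictly concave. It increases with $k_i$ at $k_i=0$ and decreases at the cutoff, so its maximum is the unique solution of
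\begin{equation}\label{eq:saddle}
\frac{\beta_ik_i}{C}+\sum_j\theta_{ij}=\begin{cases}2\pi/n & i\in\partial w ,\\ 2\pi & i\notin\partial w .\end{cases}
\end{equation}
The solution is geometric. If $n\geq2$, then (\ref{eq:saddle}) also forces $\theta_{ij}<\pi$ for every $i\in\partial w$. By (\ref{eq:present}), all horizons in $\partial w$ are present, and $\hat\cS_w=\cS_w$ at this point. Evaluating (\ref{eq:KRR}) on the optimal pair $(w,\bk)$ now gives the reverse inequality. Therefore
\begin{equation}\label{eq:agree}
S_n^\text{AAIL}=S_n^\text{KRR}\qquad\text{for all real } n\geq2 ,
\end{equation}
for every choice of masses, flavors and observers.

Geometrically, $\theta_{ij}$ is the angle that a worldline subtends at the center of a face. A face shared by $n$ replicas allows each copy an angle less than $2\pi/n$, while a worldline needs more than $\pi$ to cut off the center.

\subsection{The criterion at $n=1$}

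Comparing (\ref{eq:vN}) with (\ref{eq:BPhat}), we find that $S_\text{AAIL}\leq S_\text{BP}$. Moreover,
\begin{equation}\label{eq:criterion}
S_\text{AAIL}=S_\text{BP}\quad\Longleftrightarrow\quad\text{some minimizer of }\cS_w(\bk^*)\text{ has no missing horizon in }\partial w .
\end{equation}
If such a minimizer exists, then $\hat\cS\leq\hat\cS_w=\cS_w=\cS$. Conversely, suppose that $\hat\cS=\cS$ and let $w$ minimize $\hat\cS_w$. Then $\cS\leq\cS_w\leq\hat\cS_w=\cS$, so $w$ also minimizes $\cS_w$, and $\hat k_i=k_i$ on $\partial w$.

The criterion is met, without any need to find the minimizer, if the saddle $\bk^*$ satisfies two local conditions:
\begin{itemize}
\item The dilaton does not increase outward from any edge of a run of observers in $A$, or of a run in $B$.
\item Every other particle with $|k_j^2-k_{j-1}^2|>\Delta_j^2$ has $\ln K_j<2\pi|k_j-k_{j-1}|$.
\end{itemize}
The second is a Bekenstein-type bound, and it is automatic for flavorless matter.

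To see that these conditions suffice, suppose that a minimizer has a missing horizon in a region $i\in\partial w$. Then $k_i^2>k_{i'}^2+\Delta_j^2$ for an adjacent particle $j$, and the dilaton increases from $j$ into region $i$. If $j$ were an observer, region $i$ would face an edge of its run, which the first condition forbids. We may therefore move $j$ into or out of $w$. This removes $i$ from $\partial w$ and at worst adds $i'$, so it changes $\cS_w$ by at most
\begin{equation}
2\pi(k_{i'}-k_i)+\ln K_j<0 ,
\end{equation}
contradicting minimality. The AAIL rules thus derive the BP proposal for all such states. The case treated by BHW is $N=1$ with the first condition satisfied.

\subsection{Two examples with a missing horizon}\label{sec:examples}

First take the partially entangled thermal state of BHW, with one flavorless observer and $\beta_L>\beta_R$. The left horizon is present at every $n$. Otherwise we would have $k_L>k_R$ and $\theta_L>\theta_R$, and the two equations (\ref{eq:saddle}) could not both hold. The right horizon is missing at $n=1$ when $k_R^2>k_L^2+\Delta^2$. This is the regime $\Delta<\Delta_*$ of \cite{GLTV}, which BHW set aside. There we find
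\begin{equation}\label{eq:PETS}
S_\text{AAIL}=2S_0+2\pi(k_L+k_R) ,\qquad S_\text{BP}=2S_0+2\pi(k_L+\Phi_\text{ob}) ,
\end{equation}
where the dilaton at the observer is given by
\begin{equation}
\Phi_\text{ob}^2=k_R^2+\Big(\frac{k_R^2-k_L^2-\Delta^2}{2\Delta}\Big)^2 .
\end{equation}

The difference survives for weak backreaction. As $\Delta/C\to0$, both $k_L$ and $k_R$ approach $2\pi C/\beta$, with $\beta=\beta_L+\beta_R$. Using $\Phi_\text{ob}=k_R/\sin(\theta_R/2)$ and (\ref{eq:saddle}),
\begin{equation}
S_\text{BP}-S_\text{AAIL}\to\frac{4\pi^2C}{\beta}\Big(\frac{1}{\sin(\pi\beta_R/\beta)}-1\Big) .
\end{equation}
This grows without bound as the observer approaches the boundary.

We can also locate the R\'enyi index at which the rules part. The saddle is continuous in $n$, with $\theta_R>\pi$ at $n=1$ and $\theta_R<\pi$ at $n=2$. At a crossing $\theta_R=\pi$, equations (\ref{eq:dij}) and (\ref{eq:saddle}) become
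\begin{equation}\label{eq:nstar}
\frac{\beta_Lk_L}{C}+2\arctan\frac{k_L}{\Delta}=\pi+\frac{\beta_R}{C}\sqrt{k_L^2+\Delta^2}=\frac{2\pi}{n_*} .
\end{equation}
The difference of the first two expressions is strictly increasing in $k_L$, so the crossing $n_*\in(1,2)$ is unique. For $n\geq n_*$, the argument leading to (\ref{eq:agree}) applies. For $1<n<n_*$, the function maximized in (\ref{eq:KRR}) is smaller than that in (\ref{eq:renyi}) by order $C$ near the saddle. Away from the saddle, both are below the AAIL maximum by order $C$, by concavity. Hence $S_n^\text{AAIL}<S_n^\text{KRR}$ at leading order in this range.

Now let $\beta_R\to0$ at fixed $\beta_L$ and $\Delta/C$. The right horizon is eventually missing at $n=1$, since its presence would require $\pi C/\beta_R\leq k_R\leq(k_L^2+\Delta^2)^{1/2}$ with $k_L<2\pi C/\beta_L$. The root $k_L$ of (\ref{eq:nstar}) stays bounded, so $n_*\to2$. The threshold in (\ref{eq:agree}) therefore cannot be lowered.

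Our second example shows that the wedge itself can differ. Take an open universe with $N=2$, $A=\{1\}$, $B$ empty and $K_1=1$, and let
\begin{equation}
(k_0,k_1,k_2)=(1,3,4)\,C ,\qquad(\Delta_1,\Delta_2)=(1,8)\,C .
\end{equation}
Equation (\ref{eq:dij}) gives $\sinh d_{01}=9/2$, $\sinh d_{11}=-7/6$, $\sinh d_{12}=71/48$ and $\sinh d_{22}=57/64$. Since $71/48>7/6$, the configuration is geometric, and so it is the saddle for suitable $\beta_i$. Only the middle horizon is missing, and $\hat k_1=\sqrt{85}\,C/2>k_2$. For $\ln K_2<\pi(\sqrt{85}-8)C$, we obtain
\begin{equation}
S_\text{AAIL}=2S_0+8\pi C ,\qquad S_\text{BP}=2S_0+10\pi C+\ln K_2 .
\end{equation}
The BP wedge contains the second particle, and the AAIL wedge does not.

\subsection{An obstruction from energy conservation}

One might hope that some other observer rule would remove the mismatch in (\ref{eq:PETS}). Consider any rule that produces a pure state on $\hs_\text{ob}\otimes\hs_L\otimes\hs_R$, where $\hs_L$ and $\hs_R$ are the original boundary Hilbert spaces. Purity and subadditivity give $S(\rho_\text{ob})\leq S(\rho_L)+S(\rho_R)$.

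For either boundary and any $b>0$, the Gibbs variational principle and (\ref{eq:Dm}) give
\begin{equation}
S(\rho)\leq b\langle H\rangle+\ln\tr e^{-bH}\leq b\langle H\rangle+S_0+\frac{2\pi^2C}{b}+\mathcal{O}(\ln C) .
\end{equation}
Optimizing over $b$, we find
\begin{equation}\label{eq:nogo}
S(\rho_\text{ob})\leq2S_0+2\pi\Big(\sqrt{2C\langle H_L\rangle}+\sqrt{2C\langle H_R\rangle}\Big)+\mathcal{O}(\ln C) .
\end{equation}
If the rule preserves the ADM energies of the original state, the right side is the AAIL value in (\ref{eq:PETS}). The AAIL rule thus already gives the largest entropy available to any such rule, and for $\Delta<\Delta_*$ the BP value is out of reach.

To reach it with $\langle H_L\rangle$ unchanged, a rule must raise the energy of the right boundary by at least $(\Phi_\text{ob}^2-k_R^2)/2C$. This does not contradict the KRR derivation. It shows that their hollowed state must have either higher boundary energy than the original state or a larger boundary Hilbert space.

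\section{Concluding remarks}\label{sec:conc}

We have determined the entropy and the Hilbert space dimension that the AAIL rules assign to pointlike and extended observers in JT gravity. The rules reproduce the KRR R\'enyi entropies for all $n\geq2$, and they reproduce the BP entropy exactly under the condition (\ref{eq:criterion}). The AAIL rule is therefore not a special case of the KRR rule. This is consistent with the equivalence of their tensor network versions, because the two rules hollow different networks. KRR assign to each point a bond of dimension $e^{S_0+2\pi\Phi}$, while the path integral of section \ref{sec:model} assigns to each empty region one bond of dimension $e^{S_0+2\pi k}$.

Our results concern the ensemble with non-intersecting worldlines, and the comparison with BP assumes time symmetry. The agreement (\ref{eq:agree}) uses the dressing and fixed geometry basis specified in (\ref{eq:KRR}), whereas (\ref{eq:criterion}) is independent of those choices. Thin shells in higher dimensions admit a similar Gaussian description \cite{Sasieta}. We expect (\ref{eq:main}) to extend to them, with the horizon entropy at the local mass replacing the square root, but we have not shown this.

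\subsection*{The meaning of a missing horizon}

A horizon that is missing from the time-symmetric slice still has a Lorentzian meaning. Along the observer's worldline in the first example of section \ref{sec:examples}, the dilaton is $\Phi_\text{ob}\cos\tau$ at proper time $\tau$. Just to the observer's right, $(\nabla\Phi)^2=\Phi^2-k_R^2$, which vanishes when $\Phi=k_R$. The AAIL entropy thus counts the area of the marginally trapped surface that the observer will later cross. This is natural for a rule that constrains an entire worldline. It would be interesting to know whether (\ref{eq:main}) follows from a covariant wedge prescription whose input is a worldline.

\appendix

\section{Moments in a fixed sector}\label{app:moments}

Here we prove the second bound in (\ref{eq:twofacts}), writing $D_i$ for the number of levels in region $i$. Every term in the Wick expansion of $\overline{\tr X^q}$ is non-negative. Replacing each variance and Boltzmann factor by its largest value in the sector can therefore only increase the moment, and it changes $W$ by a bounded factor. Both sides of the bound scale in the same way with constant weights, so we may then set all weights to one. In this case $W=\prod_iD_i\prod_jK_j$.

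The trace $\tr X^q$ contains $q$ kets and $q$ bras. Let $e$ be the pairing of each ket with its own bra, and let $\sigma$ be the cyclic pairing. Each particle carries a pairing $g_j$ of the $2q$ copies. It equals $\sigma$ for $j\in A$ and $e$ for $j\in B$, and otherwise is summed over at most $(2q-1)!!$ possibilities. The reference and the asymptotic boundaries carry $e$. An index running between pairings $g$ and $g'$ forms a number of closed loops that we denote by $q-\delta(g,g')$. Thus
\begin{equation}\label{eq:wick}
\overline{\tr X^q}=W^q\sum_{\{g_j\}}\prod_iD_i^{-\delta(g_i,g_{i+1})}\prod_jK_j^{-\delta(g_j,e)} ,
\end{equation}
with $g_0=g_{N+1}=e$ for an open universe and cyclic indices for a closed one.

The function $\delta$ obeys the triangle inequality. Indeed, let $V_g$ be the $q$-dimensional space of functions on the $2q$ copies that are constant on each pair of $g$. The number of loops is $\dim(V_g\cap V_{g'})$, and intersecting two subspaces of $V_{g'}$ gives
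\begin{equation}
\dim(V_g\cap V_{g''})\geq\dim(V_g\cap V_{g'})+\dim(V_{g'}\cap V_{g''})-q .
\end{equation}
We also have $0\leq\delta\leq q-1$ and $\delta(\sigma,e)=q-1$.

For a given term in (\ref{eq:wick}), set $h_j=\delta(g_j,e)$ and $w_\ell=\{j:h_j\geq\ell\}$ for $\ell=1,\dots,q-1$. Each $w_\ell$ contains $A$ and avoids $B$, so it is a wedge. Particle $j$ belongs to $h_j$ of these wedges. Region $i$ belongs to $|h_i-h_{i+1}|\leq\delta(g_i,g_{i+1})$ of their boundaries. Therefore
\begin{equation}
\prod_iD_i^{\delta(g_i,g_{i+1})}\prod_jK_j^{\delta(g_j,e)}\geq\prod_{\ell=1}^{q-1}\Big(\prod_{i\in\partial w_\ell}D_i\prod_{j\in w_\ell}K_j\Big)\geq Q^{q-1} .
\end{equation}
Summing over pairings gives, for unit weights,
\begin{equation}\label{eq:flat}
\overline{\tr X^q}\leq\big[(2q-1)!!\big]^N\,W^qQ^{1-q} ,
\end{equation}
which completes the proof.

\end{document}
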